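\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Tf}{\mathfrak{T}}
\newcommand{\Ss}{\mathscr{S}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\EC}{EssCom}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\re}{Re}
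\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{The essential commutant of the analytic Toeplitz operators on the Bergman space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Davidson, an operator on the Hardy space essentially commutes with all analytic Toeplitz operators if and only if it is a compact perturbation of a Toeplitz operator $T_f$ for which the Hankel operator $H_f$ is compact. We settle the corresponding question for the Bergman space of the unit ball. Limit operators show that the statement holds up to a remainder whose Berezin transform vanishes at the boundary, and therefore holds inside the Toeplitz algebra. In general it is false in every dimension, because the remainder need not be compact. On the disc we characterize the remainders and show that they form a $C^*$-algebra. We then determine the essential bicommutant of the analytic Toeplitz operators: it consists of the compact perturbations of Toeplitz operators with symbols in the algebra $AOP$ of Axler and Gorkin.
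\end{abstract}

\section{Introduction}

This paper concerns the operators on the Bergman space that commute, up to compact operators, with all multiplications by bounded analytic functions. Let $\B$ be the unit ball of $\C^n$ (the disc $\D$ if $n=1$), let $A^2\subset L^2=L^2(\B)$ be its Bergman space, and let $P$ be the orthogonal projection onto $A^2$. A symbol $f\in L^\infty$ defines the multiplication operator $M_f$ on $L^2$, and the Toeplitz and Hankel operators
\[
T_fg=P(fg),\qquad H_fg=(1-P)(fg)\qquad(g\in A^2).
\]
The essential commutant $\EC(\mathcal S)$ of a set $\mathcal S$ of operators consists of the bounded operators whose commutator with every member of $\mathcal S$ is compact. We put
\[
\Ec:=\EC\{T_h:h\in H^\infty\},\qquad \Ac:=\{f\in L^\infty:H_f\text{ is compact}\},
\]
and we write $\Tc(\mathcal B):=\{T_f+K:f\in\mathcal B,\ K\text{ compact}\}$ for a set $\mathcal B$ of symbols. Since $[T_f,T_h]=PM_hH_f$ for $h\in H^\infty$, we have $\Tc(\Ac)\subseteq\Ec$. The problem is to decide whether
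\begin{equation}\label{e:problem}
\Ec=\Tc(\Ac).
\end{equation}

In 1977, following the work of Johnson and Parrott \cite{JP} on von Neumann algebras, Davidson \cite{Da} proved \eqref{e:problem} for the Hardy space of the circle, where $\Ac=H^\infty+C$. In particular, the essential commutant and the essential bicommutant of the analytic Toeplitz operators coincide there. His theorem was extended to the Hardy space of the sphere (see \cite{DS}), and to much more general Hardy spaces in \cite{DEE,EE}. These proofs rely on inner functions, which act isometrically on a Hardy space. The Bergman space has no nonconstant isometric multipliers.

On the Bergman space, progress has concerned the Toeplitz algebra $\Tf$ generated by all $T_f$ with $f\in L^\infty$. In 2017, Xia \cite{X1} showed that $\EC(\Tf)=\Tc(VO)$, where $VO$ is the algebra of bounded functions of vanishing oscillation. A year later he proved that $\Tf$ is its own essential bicommutant \cite{X2}. There are now versions for strongly pseudoconvex domains \cite{WX} and Fock spaces \cite{Ha}; for the polydisc see \cite{ZZ}. All of this work uses symbols that can be cut off at will. For analytic symbols, Axler and Gorkin \cite{AG} and Zheng \cite{Zh} determined when $[T_g^*,T_h]$ is compact on the disc. As far as we know, \eqref{e:problem} has not been decided before, even for $n=1$.

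Our starting point is the method of Hagger and Virtanen \cite{HV}. They move a symbol $f$ to the boundary by autom'orphisms, and show that $H_f$ is compact exactly when all resulting limit functions are analytic. On the Fock space, Liouville's theorem makes these limits constant. This explains the symmetry between $f$ and $\bar f$ found by Berger and Coburn \cite{BC}, and also its failure on the Bergman space.

We use both parts of this idea. First, the limit operators of any $S\in\Ec$ turn out to be analytic Toeplitz operators. Hence $S=T_f+S_0$, where $f\in\Ac$ and all limit operators of $S_0$ vanish (Theorem~\ref{t:structure}). Second, the Bergman space contains vectors for which Liouville's theorem is almost true. If a vector is spread evenly over many generations of a suitable tree of reproducing kernels, then every bounded analytic function is almost locally constant where the vector lives; see \eqref{e:liouville}. Operators built from such vectors are invisible to limit operators, and they show that \eqref{e:problem} is false for every $n$ (Theorem~\ref{t:failure}). On the disc we prove that all the remainders $S_0$ have the Berger--Coburn symmetry (Theorem~\ref{t:ghosts}), and that there are enough of them to determine $\EC(\Ec)$ (Theorem~\ref{t:bicommutant}).

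\section{Preliminaries}

Let $v$ be the normalized volume on $\B$, $d$ the Bergman metric, $B(z,r)$ its open balls, and $\phi_z$ the involutive automorphism exchanging $0$ and $z$. The normalized reproducing kernels are
\[
k_z(w)=\frac{(1-|z|^2)^{(n+1)/2}}{(1-\ip wz)^{n+1}}.
\]
The operator $W_zg=(g\circ\phi_z)k_z$ is a unitary involution of $L^2$ that commutes with $P$. It satisfies $W_zM_fW_z=M_{f\circ\phi_z}$, it maps $k_w$ to a unimodular multiple of $k_{\phi_z(w)}$, and it tends weakly to $0$ as $z\to\partial\B$.

For a bounded operator $S$ on $A^2$ we set $S_z:=W_zSW_z$. The weak limits of sequences $S_{z_k}$ with $z_k\to\partial\B$ are the \emph{limit operators} of $S$. If $S$ is compact, then $S_z\to0$ strongly. The Berezin transform $\tilde S(z)=\ip{Sk_z}{k_z}$ determines $S$, is Lipschitz with respect to $d$, and satisfies $\widetilde{S_z}=\tilde S\circ\phi_z$. We write $\tilde f$ for $\widetilde{T_f}$ and define
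\[
\Gc:=\{S\in\Ec:\tilde S(z)\to0\text{ as }z\to\partial\B\}.
\]
Thus $S_z\to0$ weakly for $S\in\Gc$. Borrowing a word from coarse geometry, we call the elements of $\Gc$ \emph{ghosts}.

For $n=1$, let $\Mc$ be the maximal ideal space of $H^\infty$. We identify $C(\Mc)$ with the $C^*$-algebra of functions on $\D$ generated by $H^\infty$. The algebra $AOP$ of \cite{AG} consists of the functions in $C(\Mc)$ that are analytic on each Gleason part outside $\D$. It equals $\Ac\cap C(\Mc)$, and we will only use it in this form.

We quote four results.
\begin{itemize}
\item[(F1)] $f\in\Ac$ if and only if $\norm{(1-P)(f\circ\phi_z)}\to0$ as $z\to\partial\B$ \cite{SZ,HV}.
\item[(F2)] An operator is compact if and only if it belongs to $\Tf$ and its Berezin transform vanishes at $\partial\B$ \cite{Su}.
\item[(F3)] $\EC(\EC(\Tf))=\Tf$ \cite{X2}.
\item[(F4)] A bounded continuous function $f$ on $\D$ belongs to $C(\Mc)$ if it is a uniform limit of smooth functions $\varphi$ for each of which $(1-|z|)|\nabla\varphi|$ is bounded and $|\nabla\varphi|\,dv$ is a Carleson measure \cite{Bi}.
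\end{itemize}

A set $\Gamma\subset\B$ is \emph{$r$-separated} if its points have mutual distances at least $r$. It is a \emph{net} if for some $\rho$ it meets every ball of radius $\rho$. For a $1$-separated set $\Gamma$ we define
\[
J:\ell^2(\Gamma)\to A^2,\qquad Jc=\sum_{a\in\Gamma}c_ak_a .
\]
We denote the standard basis of $\ell^2(\Gamma)$ by $(e_a)$, and multiplication by a function $f$ on $\ell^2(\Gamma)$ by $D_f$. Note that $J^*T_h=D_hJ^*$ for $h\in H^\infty$. Finally, $\norm\cdot_e$ is the essential norm, $C$ is a constant that may change from line to line, and
\[
\osc_R(h,a):=\sup_{z\in B(a,R)}|h(z)-h(a)|.
\]

The first lemma collects standard kernel estimates. In particular, it shows that $J$ is bounded.

\begin{lemma}\label{l:kernel}
Let $\kappa(z,w)=|1-\ip zw|^{-n-1}$. There is a bounded function $\tau$ on $[0,\infty)$, with $\tau(R)\to0$ as $R\to\infty$, such that the following hold.
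\begin{itemize}
\item[\rm(i)] The integral operator with kernel $\kappa(z,w)\chi_{\{d(z,w)\ge R\}}$ has norm at most $\tau(R)$ on $L^2$.
\item[\rm(ii)] If $\Gamma$ is $1$-separated, then $\big\|\sum_a|c_a||k_a|\chi_{\B\setminus B(a,R)}\big\|\le\tau(R)\norm c$.
\item[\rm(iii)] If $R\ge1$ and $\Gamma$ is $2R$-separated, then $\norm{J^*T_fJ-D_{\tilde f}}\le\tau(R)\norm f_\infty$ for $f\in L^\infty$. In particular, $\norm{J^*J-1}\le\tau(R)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\omega(z)=(1-|z|^2)^{-1/2}$. The substitution $w=\phi_z(u)$ gives
\[
\int_{d(z,w)\ge R}\kappa(z,w)\omega(w)\,dv(w)=\omega(z)\int_{d(0,u)\ge R}\frac{\omega(u)\,dv(u)}{|1-\ip uz|^{n}} .
\]
The mean of $|1-\ip uz|^{-n}$ over the sphere $|u|=r$ is at most $C\log\frac2{1-r}$ by \cite[1.4.10]{Ru}. So the last integral is bounded and tends to $0$ as $R\to\infty$, uniformly in $z$. Schur's test gives (i). Comparing a sum with an integral, we also have
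\[
\sum_a|k_a(z)|(1-|a|^2)^{n/2}\le C\int\kappa(z,w)\omega(w)\,dv(w)\le C\omega(z).
\]
Schur's test with the weights $\omega$ on $\B$ and $(1-|a|^2)^{n/2}$ on $\Gamma$ now gives (ii).

For (iii), let $J_Re_a=k_a\chi_{B(a,R)}$. By (ii), $\norm{J-J_R}\le\tau(R)$. The balls $B(a,R)$ are disjoint, so $J_R^*M_fJ_R$ is diagonal, and its entries differ from $\tilde f(a)$ by at most $\tau(R)^2\norm f_\infty$. This gives (iii) after enlarging $\tau$ by a constant factor.
\end{proof}

The next two lemmas concern limit functions of bounded analytic functions.

\begin{lemma}\label{l:net}
If $Y$ is a net, then $\sup_Y|h|=\norm h_\infty$ for every $h\in H^\infty$.
\end{lemma}

\begin{proof}
Choose $z_k$ with $|h(z_k)|\to\norm h_\infty$. A subsequence of $h\circ\phi_{z_k}$ converges locally uniformly, and the limit is constant by the maximum principle. Hence $|h|\to\norm h_\infty$ uniformly on $B(z_k,\rho)$ along this subsequence.
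\end{proof}

\begin{lemma}\label{l:peak}
Every sequence tending to $\partial\B$ has a subsequence $(z_k)$ with the following property: for every $g\in H^\infty$ there is $h\in H^\infty$ such that $h\circ\phi_{z_k}\to g$ locally uniformly.
\end{lemma}

\begin{proof}
We may assume that the sequence converges to $\zeta\in\partial\B$. The function $w(z)=(1-\ip z\zeta)^{-1}$ has positive real part, and $|w|\to\infty$ uniformly on balls of fixed radius centred along the sequence. We can therefore choose a subsequence $(z_k)$ and numbers $0<s_k\le t_k\le s_{k+1}/2$ such that $ks_k\le|w|\le t_k/k$ on $B(z_k,k)$. Put
\[
\psi_k=\frac{w}{w+s_k}\cdot\frac{t_k}{w+t_k}.
\]
Then $|\psi_k|\le\min\{1,|w|/s_k,t_k/|w|\}$ and $|1-\psi_k|\le s_k/|w|+|w|/t_k$. Hence $\sum_j|\psi_j|\le5$ on $\B$, and $|1-\psi_k|+\sum_{j\ne k}|\psi_j|\le4/k$ on $B(z_k,k)$. Take $h=\sum_j\psi_j\cdot(g\circ\phi_{z_j})$.
\end{proof}

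\begin{proposition}\label{p:limit}
Let $S\in\Ec$. Every sequence tending to $\partial\B$ has a subsequence $(z_k)$ such that, for some $u\in H^\infty$, we have $S_{z_k}\to T_u$ weakly and $\tilde S\circ\phi_{z_k}\to u$ locally uniformly.
\end{proposition}

\begin{proof}
Take a subsequence as in Lemma~\ref{l:peak} along which $S_{z_k}$ converges weakly to some $S_\infty$. Let $g$ and $h$ be as in that lemma. Then $T_{h\circ\phi_{z_k}}$ and its adjoint converge strongly to $T_g$ and $T_g^*$, respectively. As $[S,T_h]$ is compact, $[S_{z_k},T_{h\circ\phi_{z_k}}]\to0$ strongly. So $S_\infty$ commutes with $T_g$ for every $g\in H^\infty$. It follows that $S_\infty$ is multiplication by $u=S_\infty\1$, and $u$ is bounded. The functions $\tilde S\circ\phi_{z_k}$ converge pointwise to $\widetilde{T_u}=u$ and are equicontinuous.
\end{proof}

We now introduce the structure from which ghosts will be built.

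\begin{definition}
A \emph{forest} on a $1$-separated set $\Gamma$ is a set of directed edges $a\to b$ between points of $\Gamma$, with weights $p(a,b)>0$, such that there are no cycles, each $b$ has at most one parent $a$, and $\sum_bp(a,b)\le1$ for each $a$. Isolated points are allowed. We put
\[
Ue_a:=\sum_{a\to b}p(a,b)^{1/2}e_b,\qquad
q_h(a):=\osc_1(h,a)^2+\sum_{a\to b}p(a,b)|h(b)-h(a)|^2 .
\]
The forest is \emph{admissible} if there is a constant $M$ such that
\begin{equation}\label{e:admissible}
\sum_{m\ge0}\ip{D_{q_h}U^me_a}{U^me_a}\le M\qquad(a\in\Gamma,\ h\in H^\infty,\ \norm h_\infty\le1).
\end{equation}
\end{definition}

The vectors $U^me_a$ have disjoint supports if $m$ is fixed and $a$ varies, and also if $a$ is fixed and $m$ varies. Hence $\norm{U^m}=\sup_a\norm{U^me_a}\le1$, and $U^{*m}DU^m$ is diagonal whenever $D$ is. Deleting edges preserves \eqref{e:admissible}.

In an admissible forest, the diagonal operator $\Phi=\sum_mU^{*m}D_{q_h}U^m$ has norm at most $M$, and $D_{q_h}=\Phi-U^*\Phi U$. Consequently, for $\norm h_\infty\le1$,
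\begin{equation}\label{e:liouville}
\norm{D_{\osc_1(h,\cdot)}c}^2+\norm{[D_h,U]c}^2=\ip{D_{q_h}c}{c}\le2M\norm c\,\norm{c-Uc}.
\end{equation}
The same holds with $\bar h$ in place of $h$. This is our substitute for Liouville's theorem: on almost fixed vectors of $U$, all bounded analytic functions have small oscillation. The next proof combines it with the averaging device familiar from quasicentral approximate units \cite{Ar}.

\begin{proposition}\label{p:ghost}
Suppose that $\Gamma$ carries an admissible forest with $\norm{U^m}=1$ for all $m$. Then there is a noncompact operator $Q$ on $\ell^2(\Gamma)$ such that $0\le Q\le1$ and $JQJ^*\in\Gc$. Moreover, if $f\in\ell^\infty(\Gamma)$ satisfies $|f(a)-f(b)|\ge\epsilon$ for every edge $a\to b$, then $\norm{[D_f,Q]}_e\ge\epsilon/2$.
\end{proposition}

\begin{proof}
Choose $\delta_1=1$ and $\delta_{\ell+1}>0$ with $\delta_{\ell+1}+(2M\delta_{\ell+1})^{1/2}\le2^{-\ell}\delta_\ell$.

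Given $m$, pick $a$ with $\norm{U^me_a}\ge1/2$ and let $c=\sum_{j<m}U^je_a$. Then $\norm c^2\ge m/4$ and $\norm{c-Uc}\le2$, and all coordinates of $c$ are at most $1$. Deleting a prescribed finite set of coordinates, and then truncating to a finite support, changes $c$ by an amount that is bounded independently of $m$. Thus we can find pairwise disjoint finite sets $F_k\subset\Gamma$ and unit vectors $c_k\in\ell^2(F_k)$ with
\begin{equation}\label{e:ck}
\norm{c_k-Uc_k}\le\delta_{2k}/k .
\end{equation}
Delete every edge that does not have both ends in the same $F_k$. Then \eqref{e:liouville} and \eqref{e:ck} remain true, and each $\ell^2(F_k)$ reduces $U$.

Let $E_\ell$ be the spectral projection of $|1-U|$ for the interval $[0,\delta_\ell]$. Let $D$ be $D_h$ or $D_{\bar h}$, where $\norm h_\infty\le1$. By \eqref{e:liouville},
\[
\norm{(1-E_\ell)DE_{\ell+1}}\le\delta_\ell^{-1}\norm{(1-U)DE_{\ell+1}}\le2^{-\ell}.
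\]
With $\Pi_\ell=E_\ell-E_{\ell+1}$ we have
\[
(1-E_\ell)DE_\ell=\Pi_{\ell-1}D\Pi_\ell+(1-E_\ell)DE_{\ell+1}+(1-E_{\ell-1})D\Pi_\ell .
\]
The projections $\Pi_\ell$ are mutually orthogonal, so any sum of the first terms has norm at most $1$. The other two terms together have norm at most $3\cdot2^{-\ell}$. Since $[E_\ell,D]=E_\ell D(1-E_\ell)-(1-E_\ell)DE_\ell$, we obtain
\begin{equation}\label{e:average}
\Big\|\sum_{\ell=k+1}^{2k}[E_\ell,D_h]\Big\|\le5 .
\end{equation}

Define $Q=\bigoplus_kQ_k$, extended by zero, where $Q_k=\frac1k\sum_{\ell=k+1}^{2k}E_\ell|_{\ell^2(F_k)}$. By \eqref{e:ck} we have $\norm{Qc_k-c_k}\le1/k$, so $Q$ is not compact. By \eqref{e:average} and \eqref{e:liouville},
\begin{equation}\label{e:blocks}
\norm{[D_h,Q_k]}\le\frac5k,\quad\norm{(1-U)Q_k}\le\delta_k,\quad\norm{D_{\osc_1(h,\cdot)}Q_k}\le(2M\delta_k)^{1/2}.
\end{equation}
The blocks are finite dimensional. Hence $[D_h,Q]$, $(1-U)Q$ and $D_{\osc_1(h,\cdot)}Q$ are compact.

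By Montel's theorem and the identity theorem, for all $R,\eta>0$ there is a constant $C$ such that $\osc_R(h,a)\le\eta+C\osc_1(h,a)$ whenever $\norm h_\infty\le1$. Since $(T_hJ-JD_h)c=\sum_ac_a(h-h(a))k_a$, Lemma~\ref{l:kernel}(ii) gives
\[
\norm{(T_hJ-JD_h)c}\le(2\tau(R)+\tau(0)\eta)\norm c+C\norm{D_{\osc_1(h,\cdot)}c}.
\]
As $R$ and $\eta$ are arbitrary, $(T_hJ-JD_h)Q$ is compact. So is
\[
[T_h,JQJ^*]=(T_hJ-JD_h)QJ^*+J[D_h,Q]J^* ,
\]
and therefore $JQJ^*\in\Ec$.

Let $a\in F_k$, and apply the last estimate in \eqref{e:blocks} to the first coordinate function of $\phi_a$. This gives $|(Qc)_a|\le C\delta_k^{1/2}\norm c$, that is, $\norm{Qe_a}\le C\delta_k^{1/2}$. Hence $Qe_a\to0$ as $a\to\partial\B$. By Lemma~\ref{l:kernel}(ii), the part of $J^*k_z$ indexed by the points with $d(a,z)\ge2R$ has norm at most $C\tau(R)$. The number of remaining points is bounded in terms of $R$. Therefore $QJ^*k_z\to0$ as $z\to\partial\B$, and $JQJ^*\in\Gc$.

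Finally, let $f$ be as in the statement. Then $\norm{[D_f,U]c_k}\ge\epsilon\norm{Uc_k}$, so $\liminf\norm{(1-U)D_fc_k}\ge\epsilon$. On the other hand, $D_fc_k=QD_fc_k+[D_f,Q]c_k+o(1)$. Since $(1-U)Q$ is compact and $c_k\to0$ weakly, $\limsup\norm{(1-U)D_fc_k}\le2\norm{[D_f,Q]}_e$.
\end{proof}

We need two kinds of admissible forests. The first exists in every dimension. It comes from representing point evaluations on a dominating set, an idea that goes back to Brown, Shields and Zeller \cite{BSZ}.

\begin{lemma}\label{l:ballforest}
Every $1$-separated net $\Gamma$ carries an admissible forest with $\norm{U^m}=1$ for all $m$.
\end{lemma}

\begin{proof}
Let $F\subset\Gamma$ be finite and $\eta>0$. The set $Y=\Gamma\setminus F$ is a net. Lemma~\ref{l:net}, applied to $e^h$, shows that $\re h(z)\le\sup_Y\re h$ for all $z\in\B$ and $h\in H^\infty$. Point evaluations belong to the predual of $H^\infty$. By the Hahn--Banach theorem there is thus, for each $z$, a finitely supported probability measure $p_z$ on $Y$ with $|\int h\,dp_z-h(z)|\le\eta$ whenever $\norm h_\infty\le1$. For such $h$ we also get $\int|h|^2dp_z\ge|h(z)|^2-2\eta$.

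Fix $a\in\Gamma$. By equicontinuity there is a finitely supported probability measure on $\B$ that integrates all these functions $h$ and $|h|^2$ to within $\eta$ of their integrals against $|k_a|^2dv$. Averaging $p_z$ against it, we obtain a finitely supported probability measure $p$ on $Y$ with
\[
\Big|\int h\,dp-h(a)\Big|\le2\eta,\qquad\int|h|^2dp\ge\norm{hk_a}^2-3\eta .
\]
Moreover, $\osc_1(h,a)^2\le C\norm{h\circ\phi_a-h(a)}^2=C(\norm{hk_a}^2-|h(a)|^2)$. Hence
\begin{equation}\label{e:variance}
\osc_1(h,a)^2+\int|h-h(a)|^2dp\le C\Big(\int|h|^2dp-|h(a)|^2+4\eta\Big).
\end{equation}

Start with any point of $\Gamma$ as a root, and treat the vertices in the order in which they are created. For the $i$th vertex $a$, take $\eta=2^{-i}$ and let $F$ be the set of all vertices created so far. Join $a$ to each $b$ in the support of $p$, with weight $p(\{b\})$. Points that are never used stay isolated. For a vertex $a$ of this tree, $\norm{U^me_a}=1$ for all $m$. When \eqref{e:variance} is inserted into \eqref{e:admissible}, the terms involving $|h|^2$ telescope, and the sum is at most $C(1+4\sum_i2^{-i})$.
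\end{proof}

For the rest of this section let $n=1$. We have $\osc_R(h,a)^2\le C\int_{B(a,R+1)}|h'|^2dv$, and $|h'|^2(1-|z|)\,dv$ is a Carleson measure \cite[Chapter VI]{Ga}. Hence, for a $1$-separated set $\Gamma$ and $\norm h_\infty\le1$,
\begin{equation}\label{e:carleson}
\sum_{a\in\Gamma}(1-|a|)\osc_R(h,a)^2\,\delta_a\quad\text{is a Carleson measure},
\end{equation}
with a constant depending only on $R$. Here $\delta_a$ is the point mass at $a$.

Fix a large integer $N$, and identify $\T$ with $[0,2\pi)$. For an $N$-adic arc $I$ with length $|I|$ and midpoint $\theta_I$, put $a_I=\exp(i\theta_I-|I|/N)$. The set $\Gamma_N$ of all these points is a net, and its separation constant tends to infinity with $N$. Let $e(I)$ be the family of $N$-adic arcs $I'\subseteq I$ that share an endpoint with $I$. It contains at most two arcs of each length.

Any family $\Ss$ of $N$-adic arcs defines a forest on $\Gamma_N$. We join $a_I$ to $a_{I'}$, with weight $|I'|/|I|$, whenever $I\in\Ss$ and $I'$ is maximal among the proper subarcs of $I$ in $\Ss$. In this case we write $I\to I'$.

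\begin{lemma}\label{l:discforest}
The forest defined by any family $\Ss$ is admissible.
\end{lemma}

\begin{proof}
Let $\norm h_\infty\le1$ and $I_0\in\Ss$. We have to show that $\sum_{I\in\Ss,\,I\subseteq I_0}|I|q_h(a_I)\le C|I_0|$. Put $o_I=\osc_\rho(h,a_I)$, where $\rho\ge1$ is large in terms of $N$. By \eqref{e:carleson},
\begin{equation}\label{e:packing1}
\sum_{I\subseteq I_0}|I|\,o_I^2\le C|I_0|,
\end{equation}
where the sum runs over all $N$-adic arcs. This takes care of the first term in $q_h$.

Let $m_I$ be the mean of the boundary values of $h$ over $I$. Apply Cauchy's theorem to $h(e^{iw})-h(a_I)$ on the rectangle with base $I$ and height $|I|/N$. On the top side this function is bounded by $o_I$. For $I'\in e(I)$, consider the part of the adjacent vertical side that lies between the heights $|I'|/N^2$ and $|I'|/N$. There the function is bounded by the sum of $o_{I''}$ over $I'\subseteq I''\subseteq I$. Therefore
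\[
|I|\,|m_I-h(a_I)|\le C\sum_{I'\in e(I)}|I'|\,o_{I'} .
\]
By the Cauchy--Schwarz inequality,
\[
|I|\,|m_I-h(a_I)|^2\le C\sum_{I'\in e(I)}\Big(\frac{|I'|}{|I|}\Big)^{1/2}|I'|\,o_{I'}^2 .
\]
Summing over $I$ and using \eqref{e:packing1}, we get
\begin{equation}\label{e:packing2}
\sum_{I\subseteq I_0}|I|\,|m_I-h(a_I)|^2\le C|I_0|.
\end{equation}
For $I\in\Ss$ we have
\[
\sum_{I\to I'}|I'|\,|m_{I'}-m_I|^2\le\int_I|h-m_I|^2-\sum_{I\to I'}\int_{I'}|h-m_{I'}|^2 .
\]
The sum of these expressions over all $I\in\Ss$ inside $I_0$ telescopes and is at most $|I_0|$. Together with \eqref{e:packing2}, this takes care of the second term in $q_h$.
\end{proof}

We call a measurable set $X\subset\D$ a \emph{Carleson set} if $X\subseteq\bigcup_{a\in Z}B(a,\rho)$ for some $\rho$ and some $1$-separated set $Z$ such that $\sum_{a\in Z}(1-|a|)\delta_a$ is a Carleson measure. The last condition is equivalent to
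\[
\sup_{z\in\D}\sum_{a\in Z}(1-|\phi_z(a)|^2)<\infty .
\]
Applying \eqref{e:carleson} to a maximal $1$-separated subset, we see that $\{z:\osc_R(h,z)>\epsilon\}$ is a Carleson set for all $h\in H^\infty$ and $R,\epsilon>0$.

Our last preliminary result says that ghosts ignore Carleson sets. Its proof uses a variant of the interpolating functions of Jones \cite{Jo}, and a gliding hump argument as in \cite{JP,Da}.

\begin{proposition}\label{p:carleson}
Let $n=1$ and $S\in\Gc$. Then $SPM_{\chi_X}$ is compact for every Carleson set $X$.
\end{proposition}

\begin{proof}
\emph{Step 1: $S_z\to0$ strongly as $z\to\partial\D$.} By density it suffices to show that $\norm{Sk_z}\to0$. Let $z_k\to\partial\D$ and $u_k=Sk_{z_k}$. The quantity $\norm{(1-|\phi_{z_j}|)u_k}$ tends to $0$ as $j\to\infty$, by dominated convergence. It also tends to $0$ as $k\to\infty$, because $u_k\to0$ weakly in $A^2$. Passing to a subsequence, we may assume that it is at most $2^{-\max(j,k)}$ for $j\ne k$, and that $(z_k)$ is the zero sequence of a Blaschke product $b$. For fixed $m$,
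\[
\norm{b^mu_k}=\norm{\phi_{z_k}^mu_k}+o(1)=\norm{z^mS_{z_k}\1}+o(1)=\norm{u_k}+o(1),
\]
where the last step uses that $S_{z_k}\1\to0$ weakly. Since $[S,T_{b^m}]$ is compact, we also have
\[
\norm{b^mu_k}\le\norm S\,\norm{b^mk_{z_k}}+o(1)\le\norm S\,(m+1)^{-1/2}+o(1).
\]
As $m$ is arbitrary, $u_k\to0$ along the subsequence. This proves the claim.

\emph{Step 2: a family of analytic cutoffs.} Let $Z=\{a_j\}$ and $\rho$ be as in the definition of a Carleson set, with $|a_j|$ nondecreasing. We claim that for all $R,\epsilon>0$ there are $p_j\in H^\infty$ with
\begin{equation}\label{e:pj}
|p_j|\le1,\qquad|1-p_j|\le\epsilon\ \text{ on }B(a_j,R),\qquad L:=\sup_{\D}\sum_j|p_j|<\infty .
\end{equation}
For $\zeta\in\T$ let $x_j(\zeta)=(1-|a_j|^2)^2|1-\bar a_j\zeta|^{-2}$. Let $p_j$ be the outer function with $p_j(a_j)>0$ and boundary modulus
\[
\min\{1,\lambda x_j\}\exp\Big(-\eta\sum_{i\ge j}x_i\Big),
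\]
where $\lambda,\eta>0$. Then $\sum_j|p_j|\le\lambda\int_0^\infty e^{-\eta t}dt$ on $\T$, and hence on $\D$. Let $\omega_j$ be harmonic measure at $a_j$. For $i\ge j$,
\[
\int x_i\,d\omega_j=\frac{(1-|a_i|^2)(1-|a_ia_j|^2)}{|1-\bar a_ia_j|^2}\le2(1-|\phi_{a_j}(a_i)|^2).
\]
Also $x_j(\phi_{a_j}(\zeta))=|1-\bar a_j\zeta|^2$, and $|1-r\zeta|\ge|1-\zeta|/2$ for $0\le r\le1$. Thus
\[
-\log p_j(a_j)\le C\eta+\int_\T\log_+\frac4{\lambda|1-\zeta|^2}\,\frac{|d\zeta|}{2\pi}.
\]
The right-hand side is small if $\eta$ is small and $\lambda$ is large. The Schwarz--Pick lemma now gives \eqref{e:pj}.

\emph{Step 3: the commutators are uniformly small.} Let $\gamma_m$ be the supremum of $\norm{[S,T_h]}$ over all finite sums $h=\sum\pm p_j$ with distinct indices $j\ge m$. We claim that $\gamma_m\to0$.

Otherwise there are such sums $h_k$, with disjoint index sets, for which the compact operators $K_k=[S,T_{h_k}]$ have norms bounded away from zero. Since $\sum|h_k|\le L$, we have $K_k\to0$ strongly. After passing to a subsequence we can therefore choose a weakly null sequence $(\xi_k)$ with $\inf\norm{K_k\xi_k}>0$. After passing to a further subsequence, $\norm{K_j\xi_k}\le2^{-\max(j,k)}$ for $j\ne k$. Then $\sum_jK_j=[S,T_{\sum h_j}]$ is not compact, which contradicts $S\in\Ec$.

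Averaging over signs gives $\sum_{j\ge m}\norm{[S,T_{p_j}]^*\xi}^2\le\gamma_m^2\norm\xi^2$. By duality,
\begin{equation}\label{e:row}
\Big\|\sum_{j\ge m}[S,T_{p_j}]G_j\Big\|\le\gamma_m\Big(\sum_j\norm{G_j}^2\Big)^{1/2}\qquad(G_j\in A^2).
\end{equation}

\emph{Step 4: conclusion.} Partition $X$ into measurable sets $X_j\subseteq B(a_j,\rho)$. For $g\in L^2$ put $g_j=g\chi_{X_j}$. Then $|Pg_j|\le C\norm{g_j}|k_{a_j}|$, where $C$ depends only on $\rho$. By \eqref{e:pj} and Lemma~\ref{l:kernel}(ii),
\[
\Big\|P(\chi_Xg)-\sum_jp_jPg_j\Big\|\le C(\epsilon+\tau(R))\norm g .
\]
So it suffices to show that $g\mapsto\sum_jS(p_jPg_j)$ is compact. Each summand is a compact operator. By \eqref{e:row} and the pointwise Cauchy--Schwarz inequality,
\[
\Big\|\sum_{j\ge m}S(p_jPg_j)\Big\|\le\Big(\gamma_m+L^{1/2}\sup_{j\ge m}\norm{S_{a_j}PM_{\chi_{B(0,\rho)}}}\Big)\norm g .
\]
The supremum tends to $0$ by Step 1, because $PM_{\chi_{B(0,\rho)}}$ is compact.
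\end{proof}

\section{Main results}

We first show that Davidson's theorem holds on the Bergman space modulo ghosts, and that it holds exactly within the Toeplitz algebra.

\begin{theorem}\label{t:structure}
Let $n\ge1$, $S\in\Ec$ and $f=\tilde S$. Then $f\in\Ac$ and $S-T_f\in\Gc$. Hence $\Ec=\Tc(\Ac)+\Gc$. Moreover, the following are equivalent:
\begin{itemize}
\item[\rm(i)] $S\in\Tc(\Ac)$.
\item[\rm(ii)] $S\in\Tf$.
\item[\rm(iii)] $S-T_f$ is compact.
\end{itemize}
\end{theorem}

\begin{proof}
Take any sequence tending to $\partial\B$, and let $(z_k)$ and $u$ be as in Proposition~\ref{p:limit}. By dominated convergence, $f\circ\phi_{z_k}\to u$ in $L^2$. Hence $(1-P)(f\circ\phi_{z_k})\to0$ and
\[
\tilde f(z_k)-f(z_k)=\int f\circ\phi_{z_k}\,dv-f(z_k)\to\int u\,dv-u(0)=0 .
\]
The original sequence was arbitrary. So $f\in\Ac$ by (F1), and the Berezin transform of $S-T_f$ vanishes at the boundary. Since $T_f\in\Ec$, this means that $S-T_f\in\Gc$. By (F2), (i) implies (ii) and (ii) implies (iii). Clearly (iii) implies (i).
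\end{proof}

The ghosts cannot be omitted, so the answer to \eqref{e:problem} is negative.

\begin{theorem}\label{t:failure}
For every $n\ge1$ there is a positive operator in $\Gc$ that is not compact. It does not belong to $\Tf$. In particular, $\Ec\ne\Tc(\Ac)$.
\end{theorem}

\begin{proof}
Choose $R\ge1$ with $\tau(R)\le1/2$, and let $\Gamma$ be a maximal $2R$-separated set. It is a net, so Lemma~\ref{l:ballforest} and Proposition~\ref{p:ghost} provide a noncompact $Q\ge0$ with $S=JQJ^*\in\Gc$. By Lemma~\ref{l:kernel}(iii), $J^*J$ is invertible. Hence $J^*SJ=(J^*J)Q(J^*J)$ is not compact, and neither is $S$. By (F2), $S\notin\Tf$.
\end{proof}

\begin{corollary}
Let $n\ge1$. The image of $\Ec$ in the Calkin algebra is not commutative. Furthermore, some operator outside $\Tf$ essentially commutes with all Toeplitz operators with bounded pluriharmonic symbols.
\end{corollary}

\begin{proof}
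Since $\EC(\Tf)\subseteq\Ec$, (F3) gives
\begin{equation}\label{e:inT}
\EC(\Ec)\subseteq\Tf .
\end{equation}
If $\Ec$ were commutative modulo the compact operators, it would thus be contained in $\Tf$. This contradicts Theorem~\ref{t:failure}.

The operator in that theorem is self-adjoint, so it essentially commutes with $T_{|h|^{2m}}=T_{h^m}^*T_{h^m}$ for all $h\in H^\infty$ and $m\ge0$. A bounded real pluriharmonic function has the form $\log|h|^2$ with $h,1/h\in H^\infty$. It is therefore a uniform limit of polynomials in $|h|^2$.
\end{proof}

On the disc we can describe the ghosts, and with them all of $\Ec$. The algebra $\Ec$ is not self-adjoint, because analytic limit functions need not be constant. For ghosts this obstruction disappears, and the Berger--Coburn symmetry holds.

\begin{theorem}\label{t:ghosts}
Let $n=1$, and let $S$ be a bounded operator on $A^2$. The following are equivalent:
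\begin{itemize}
\item[\rm(i)] $S\in\Gc$.
\item[\rm(ii)] $[SP,M_f]$ is compact on $L^2$ for every $f\in C(\Mc)$.
\item[\rm(iii)] $S^*\in\Gc$.
\end{itemize}
In particular, $\Gc$ is a $C^*$-algebra, and $[S,T_f]$ is compact for all $S\in\Gc$ and $f\in C(\Mc)$.
\end{theorem}

\begin{proof}
Assume (i), and let $h\in H^\infty$ with $\norm h_\infty\le1$. For $R,\epsilon>0$, the set $X=\{z:\osc_R(h,z)>\epsilon\}$ is a Carleson set. The modulus of the integral kernel of $(1-M_{\chi_X})[P,M_h]$ is at most $\epsilon\kappa+2\kappa\chi_{\{d\ge R\}}$. By Lemma~\ref{l:kernel}(i) and Proposition~\ref{p:carleson},
\[
\norm{SP[P,M_h]}_e\le\norm S\,(\epsilon\tau(0)+2\tau(R)).
\]
Thus $SP[P,M_h]$ is compact, and so is $[SP,M_h]=SP[P,M_h]+[S,T_h]P$. The operator $M_h$ is normal. Fuglede's theorem in the Calkin algebra therefore shows that $[SP,M_{\bar h}]$ is compact as well, and (ii) follows.

Now assume (ii). Compressing to $A^2$ shows that $[S,T_f]$ is compact for $f\in C(\Mc)$. In particular, $S\in\Ec$. Given a sequence tending to $\partial\D$, choose a subsequence $(z_k)$ such that $S_{z_k}\to S_\infty$ weakly and $h\circ\phi_{z_k}\to z$ locally uniformly for some $h\in H^\infty$ (Lemma~\ref{l:peak}). Letting $k\to\infty$ in $W_{z_k}[SP,M_{\bar h}]W_{z_k}\1$ gives $\bar z\,S_\infty\1=S_\infty P\bar z=0$. Hence $\tilde S(z_k)\to\ip{S_\infty\1}{\1}=0$, which proves (i).

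Finally, condition (ii) is preserved by sums, products, adjoints and norm limits.
\end{proof}

Our last theorem determines the essential bicommutant of the analytic Toeplitz operators on the disc.

\begin{theorem}\label{t:bicommutant}
Let $n=1$, and let $A$ be a bounded operator on $A^2$. The following are equivalent:
\begin{itemize}
\item[\rm(i)] $A\in\EC(\Ec)$.
\item[\rm(ii)] $A=T_f+K$ with $f\in\Ac\cap C(\Mc)$ and $K$ compact.
\end{itemize}
That is, $\EC(\Ec)=\Tc(AOP)$.
\end{theorem}

\begin{proof}
Assume (ii). For $g\in\Ac$, the operator $[T_f,T_g]=PM_gH_f-PM_fH_g$ is compact. By Theorem~\ref{t:ghosts}, $T_f$ also essentially commutes with $\Gc$. So (i) follows from Theorem~\ref{t:structure}.

Now assume (i). Then $A\in\Ec$, and $A\in\Tf$ by \eqref{e:inT}. By Theorem~\ref{t:structure}, $f=\tilde A$ belongs to $\Ac$ and $A-T_f$ is compact. In particular, $\tilde f-f$ vanishes at the boundary. We will verify the hypothesis of (F4).

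Fix $\epsilon>0$. Choose $R\ge1$ with $\tau(R)\le1/2$ and $10\tau(R)\norm f_\infty<\epsilon$, and choose $N$ such that $\Gamma=\Gamma_N$ is $2R$-separated. Define a stopping family $\Ss$ as follows. It contains $\T$, and with each arc $I$ it contains the maximal $N$-adic arcs $I'\subset I$ for which $|f(a_{I'})-f(a_I)|>\epsilon$.

\emph{Step 1: $\Ss$ satisfies a packing condition.} The forest defined by $\Ss$ is admissible by Lemma~\ref{l:discforest}. Suppose that $\norm{U^m}=1$ for all $m$. Then Proposition~\ref{p:ghost} gives $0\le Q\le1$ with $JQJ^*\in\Gc$ and $\norm{[D_f,Q]}_e\ge\epsilon/2$. By (i), the operator
\[
J^*[A,JQJ^*]J=(J^*AJ)\,Q\,(J^*J)-(J^*J)\,Q\,(J^*AJ)
\]
is compact. By Lemma~\ref{l:kernel}(iii), $\norm{J^*AJ-D_f}_e\le\tau(R)\norm f_\infty$ and $\norm{J^*J-1}\le\tau(R)$. Hence $\norm{[D_f,Q]}_e\le5\tau(R)\norm f_\infty<\epsilon/2$, a contradiction.

Thus $\norm{U^m}<1$ for some $m$, and $\sum_j\norm{U^j}^2<\infty$. This gives
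\[
\sum_{I\in\Ss,\,I\subseteq I_0}|I|\le C|I_0|
\]
for $I_0\in\Ss$, and then for every $N$-adic arc $I_0$. The family $\Ss^*=\bigcup_{I\in\Ss}e(I)$ satisfies a packing condition of the same form. Indeed, if $I\supsetneq I_0$, then the arcs of $e(I)$ inside $I_0$ belong to $e(I_0)$. So every bounded neighbourhood of $Z=\{a_I:I\in\Ss^*\}$ is a Carleson set.

\emph{Step 2: the values of $f$ on $\Gamma$ control $f$.} Let $\rho$ be such that $\Gamma$ meets every ball of radius $\rho$. We claim that there is $R'>\rho+1$ with
\begin{equation}\label{e:dominate}
|f(z)-\gamma|\le\sup_{\Gamma\cap B(z,R')}|f-\gamma|+\epsilon
\end{equation}
whenever $d(0,z)\ge R'$ and $|\gamma|\le\norm f_\infty$. If not, let $z_k$ and $\gamma_k$ violate this for $R'=k$. By Proposition~\ref{p:limit} we may assume that $f\circ\phi_{z_k}\to u\in H^\infty$ locally uniformly and that $\gamma_k\to\gamma$. Every closed ball of radius $\rho$ contains an accumulation point $y$ of a sequence $y_k\in\phi_{z_k}(\Gamma)$. At such a point, $|u(y)-\gamma|\le|u(0)-\gamma|-\epsilon$. This contradicts Lemma~\ref{l:net}.

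\emph{Step 3: approximation.} For an $N$-adic arc $I$, let $\hat I$ be the smallest arc of $\Ss$ containing $I$, and put $g(a_I)=f(a_{\hat I})$. Then $|g-f|\le\epsilon$ on $\Gamma$. Let $X$ be the union of $B(0,R')$ and the set of all $z$ for which $g$ is not constant on $\Gamma\cap B(z,R')$.

We check that $X$ lies in a bounded neighbourhood of $Z$. If $z$ is a point of the second kind, there are $a_{I_1},a_{I_2}\in B(z,R')$ and $I\in\Ss$ with $I_1\subseteq I$ and $I_2\not\subseteq I$. The arcs $I_1$ and $I_2$ have comparable lengths, and their distance is at most $C|I_1|$. If $I_2\supset I$, then $d(a_I,a_{I_1})\le C$. Otherwise $I_2$ and $I$ are disjoint, and an endpoint of $I$ lies within $C|I_1|$ of $I_1$. The arc $I'\in e(I)$ of length $|I_1|$ with this endpoint then satisfies $d(a_{I'},a_{I_1})\le C$.

For $z\notin X$ let $F(z)$ be the constant value of $g$ on $\Gamma\cap B(z,R')$, and for $z\in X$ let $F(z)=f(z)$. By \eqref{e:dominate}, $|F-f|\le2\epsilon$ on $\D$. If $z,z'\notin X$ and $d(z,z')<1$, then $B(z,R')$ and $B(z',R')$ share a point of $\Gamma$, so $F(z)=F(z')$. Put
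\[
\varphi(z)=\int F(\phi_z(w))\,\sigma(w)\,dv(w),
\]
where $\sigma$ is a smooth radial probability density supported in $B(0,t)$ and $t<1/2$. Since $f$ is Lipschitz, $|\varphi-f|\le3\epsilon$ for small $t$. The function $\varphi$ is smooth, $(1-|z|)|\nabla\varphi|$ is bounded, and $\nabla\varphi$ vanishes at distance greater than $1$ from $X$. By Step 1, $|\nabla\varphi|\,dv$ is a Carleson measure. As $\epsilon$ was arbitrary, (F4) gives $f\in C(\Mc)$.
\end{proof}

\begin{remark}
On the Hardy space of the circle, the three algebras $\EC(\Ec)$, $\Tc(\Ac)$ and $\Ec$ coincide. On the Bergman space, in every dimension,
\[
\EC(\Ec)\subsetneq\Tc(\Ac)\subsetneq\Ec .
\]
The first inclusion follows from \eqref{e:inT} and Theorem~\ref{t:structure}. It is strict because $\Tc(\Ac)$ contains $\EC(\Tf)=\Tc(VO)$, and by (F3) the operator of Theorem~\ref{t:failure} does not essentially commute with all of $\EC(\Tf)$. Theorems~\ref{t:ghosts} and~\ref{t:bicommutant} depend on one-variable tools, namely outer functions and (F4). We do not know whether they extend to $n\ge2$.
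\end{remark}

\begin{thebibliography}{99}

\bibitem{Ar} W.~Arveson, Notes on extensions of $C^*$-algebras, \emph{Duke Math. J.} 44 (1977), 329--355.

\bibitem{AG} S.~Axler and P.~Gorkin, Algebras on the disk and doubly commuting multiplication operators, \emph{Trans. Amer. Math. Soc.} 309 (1988), 711--723.

\bibitem{BC} C.~A.~Berger and L.~A.~Coburn, Toeplitz operators on the Segal--Bargmann space, \emph{Trans. Amer. Math. Soc.} 301 (1987), 813--829.

\bibitem{Bi} C.~J.~Bishop, Some characterizations of $C(\Mc)$, \emph{Proc. Amer. Math. Soc.} 124 (1996), 2695--2701.

\bibitem{BSZ} L.~Brown, A.~Shields and K.~Zeller, On absolutely convergent exponential sums, \emph{Trans. Amer. Math. Soc.} 96 (1960), 162--183.

\bibitem{Da} K.~R.~Davidson, On operators commuting with Toeplitz operators modulo the compact operators, \emph{J. Funct. Anal.} 24 (1977), 291--302.

\bibitem{DEE} M.~Didas, J.~Eschmeier and K.~Everard, On the essential commutant of analytic Toeplitz operators associated with spherical isometries, \emph{J. Funct. Anal.} 261 (2011), 1361--1383.

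\bibitem{DS} X.~Ding and S.~Sun, Essential commutant of analytic Toeplitz operators, \emph{Chinese Sci. Bull.} 42 (1997), 548--552.

\bibitem{EE} J.~Eschmeier and K.~Everard, Toeplitz projections and essential commutants, \emph{J. Funct. Anal.} 269 (2015), 1115--1135.

\bibitem{Ga} J.~B.~Garnett, \emph{Bounded Analytic Functions}, revised first edition, Springer, 2007.

\bibitem{Ha} R.~Hagger, Essential commutants and characterizations of the Toeplitz algebra, arXiv:2002.02344.

\bibitem{HV} R.~Hagger and J.~A.~Virtanen, Compact Hankel operators with bounded symbols, \emph{J. Operator Theory} 86 (2021), 317--329.

\bibitem{JP} B.~E.~Johnson and S.~K.~Parrott, Operators commuting with a von Neumann algebra modulo the set of compact operators, \emph{J. Funct. Anal.} 11 (1972), 39--61.

\bibitem{Jo} P.~W.~Jones, $L^\infty$ estimates for the $\bar\partial$ problem in a half-plane, \emph{Acta Math.} 150 (1983), 137--152.

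\bibitem{Ru} W.~Rudin, \emph{Function Theory in the Unit Ball of $\C^n$}, Springer, 1980.

\bibitem{SZ} K.~Stroethoff and D.~Zheng, Toeplitz and Hankel operators on Bergman spaces, \emph{Trans. Amer. Math. Soc.} 329 (1992), 773--794.

\bibitem{Su} D.~Su\'arez, The essential norm of operators in the Toeplitz algebra on $A^p(\B_n)$, \emph{Indiana Univ. Math. J.} 56 (2007), 2185--2232.

\bibitem{WX} Y.~Wang and J.~Xia, Essential commutants on strongly pseudo-convex domains, \emph{J. Funct. Anal.} 280 (2021), 108775.

\bibitem{X1} J.~Xia, On the essential commutant of the Toeplitz algebra on the Bergman space, \emph{J. Funct. Anal.} 272 (2017), 5191--5217.

\bibitem{X2} J.~Xia, A double commutant relation in the Calkin algebra on the Bergman space, \emph{J. Funct. Anal.} 274 (2018), 1631--1656.

\bibitem{Zh} D.~Zheng, Hankel operators and Toeplitz operators on the Bergman space, \emph{J. Funct. Anal.} 83 (1989), 98--120.

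\bibitem{ZZ} J.~Zhu and C.~Zhang, Localizations and essential commutant of Toeplitz algebra on polydisk, arXiv:2407.09898.

\end{thebibliography}

\end{document}
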